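\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\law}{\mathscr L}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\title[McKean--Vlasov SDEs under integrated Lyapunov conditions]{Sharp Existence Results for McKean--Vlasov SDEs under Integrated Lyapunov Conditions}
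\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study McKean--Vlasov SDEs with continuous, locally bounded and possibly degenerate coefficients, when a measure dependent Lyapunov inequality holds only after integration. We solve the nonlinear Fokker--Planck--Kolmogorov equation without any growth restriction, and the SDE under either of two one-sided growth conditions. The integrated inequality alone is not enough for the SDE, even with additive noise and a smooth pair interaction. For Lyapunov functions controlling the $p$-th moment we determine, for every $p>0$ and in every dimension, the exact set of growth exponents that guarantee existence. These results correct and extend a theorem of Hammersley, \v Si\v ska and Szpruch. We use a structural condition on the Lyapunov function, which is automatic if that function does not depend on the measure, and we show that their theorem is false without a condition of this kind.
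\end{abstract}

\maketitle

\section{Introduction}

Let $D\subseteq\R^d$ be open, let $I$ be $[0,\bar T]$ or $[0,\infty)$, and let $\cP(D)$ be the space of probability measures on $D$ with the weak topology. Take Borel functions $b$ and $\sigma$ on $I\times D\times\cP(D)$ with values in $\R^d$ and $\R^{d\times d'}$, and a $d'$-dimensional Wiener process $w$. We are interested in the equation
\begin{equation}\label{sde}
x_t=x_0+\int_0^t b(s,x_s,\law(x_s))\,ds+\int_0^t\sigma(s,x_s,\law(x_s))\,dw_s,\qquad t\in I.
\end{equation}
A weak solution always means one with continuous paths in $D$. Put $a=\frac12\sigma\sigma^*$, $\mu(f)=\int f\,d\mu$ and $L_{t,\mu}f=b(t,\cdot,\mu)\partial_xf+\tr(a(t,\cdot,\mu)\partial_x^2f)$. The associated Fokker--Planck--Kolmogorov equation is
\begin{equation}\label{fpk}
\mu_t(f)=\mu_0(f)+\int_0^t\mu_s(L_{s,\mu_s}f)\,ds,\qquad f\in C_0^2(D),
\end{equation}
where the subscript $0$ indicates compact support. We ask when these equations can be solved if the Lyapunov inequality is known only after integration against the law.

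Equations of this type go back to McKean \cite{McK}, and the Lipschitz theory is presented in \cite{Szn}. Lyapunov functions, the classical tool against explosion \cite{Kha}, were used for \eqref{sde} by Funaki \cite{Fun}, and in integrated form by G\"artner \cite{Gar}. Hammersley, \v Si\v ska and Szpruch \cite{HSS} allowed the Lyapunov function $v=v(t,x,\mu)$ to depend on the measure. Write $F(t,\mu)=\int v(t,x,\mu)\,\mu(dx)$, and let $L^\mu$ be the generator \eqref{gen} below. For continuous, locally bounded coefficients and coercive $v$, \cite[Theorem 2.10]{HSS} asserts weak existence in two cases. In case (i), $L^\mu v\le m_1v+m_2$ pointwise. In case (ii), $\int L^\mu v\,d\mu\le m_1F+m_2$ and, for an increasing function $\varphi$,
\begin{equation}\label{oldgrowth}
\int_D\big(|b(t,x,\mu)|+|\sigma(t,x,\mu)|^2\big)\,\mu(dx)\le\varphi(F(t,\mu)).
\end{equation}
In both cases the Lyapunov inequality is imposed on compactly supported measures.

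Later existence results include \cite{MS}, and \cite{LM,LL}, where measure dependent Lyapunov functions are combined with growth bounds. Hong, Liu and Stannat \cite[Theorem 3.3]{HLS} recently removed all global growth bounds, for $v=v(x)$ on $\R^d$ satisfying the pointwise inequality $L_{t,\mu}v\le C(1+v+\mu(v))$. It is natural to ask whether \eqref{oldgrowth} can likewise be removed under the integrated inequality.

There are two obstacles. First, particles absorbed at the boundary of a subdomain still contribute to $\int L^\mu v\,d\mu$, and theirs may be the negative contribution that makes the inequality true. Stopped coefficients therefore need not inherit the inequality, although the proof of \cite[Lemma 2.11]{HSS} uses that they do. Second, a bound on $F$ controls the position at each fixed time. It does not prevent a path from going to infinity and returning at once.

\subsection{Main Contributions}

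Our first result is Theorem \ref{main}. We do not absorb the particles that leave a subdomain, but reset them to a fixed point. Provided that resetting lowers $F$ (Assumption \ref{A2}), the integrated inequality bounds the total mass that is reset. This solves \eqref{fpk} with no growth condition. It also solves \eqref{sde} under either of two one-sided conditions. On $\R^d$, with $\jb x=(1+|x|^2)^{1/2}$, one may for instance replace \eqref{oldgrowth} by
\begin{equation}\label{newgrowth}
\int\frac{(x\cdot b)^++|\sigma|^2}{\jb x^2}\,d\mu\le\varphi(F)\qquad\text{or by}\qquad\int\frac{(x\cdot b)^-}{\jb x}\,d\mu\le\varphi(F).
\end{equation}
The second option requires the Lyapunov function to grow at least linearly, and it does not involve $\sigma$. The theorem contains the global weak existence result of \cite{HLS}.

Our second result shows that these conditions are sharp on the polynomial scale. Suppose that $F$ controls the $p$-th moment, and that $|b|\lesssim\jb x^q$ and $|\sigma|^2\lesssim\jb x^s$ where $F$ is bounded. Condition \eqref{oldgrowth} covers $q\le p$, $s\le p$. Theorem \ref{sharp} says that existence is guaranteed exactly when
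\begin{equation}\label{region}
\begin{aligned}
&q\le p+1 &&\text{if } d=1,\\
&(q\le p+1\text{ and }s\le p+2)\quad\text{or}\quad(p\ge1\text{ and }q\le p) &&\text{if } d\ge2.
\end{aligned}
\end{equation}
In particular, the question above has a negative answer.

Finally, Assumption \ref{A2} does not appear in \cite{HSS}, but it cannot be omitted. Theorem \ref{false} gives an equation on $\R^2$ that satisfies the hypotheses of both cases of \cite[Theorem 2.10]{HSS} and has no solution on $[0,1]$. The assumption holds for all $v=v(t,x)$ and for all the Lyapunov functions in the examples of \cite{HSS}. We do not claim that it is the weakest possible one; see Example \ref{cost}.

Several ingredients have precedents. The resetting map is applied to the initial law in \cite[Remark 2.4]{HSS}. For $v=v(x)$ on $\R^d$, the statement about \eqref{fpk} is close to what G\"artner's particle approach gives. The first condition in \eqref{newgrowth} is a one-sided version of the hypothesis in the superposition principle of Bogachev, R\"ockner and Shaposhnikov \cite{BRS}. Our non-existence examples start from the known fact that a linear Fokker--Planck--Kolmogorov equation can have probability solutions although its diffusion explodes; see \cite{BKRS,BRS}.

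\subsection{Motivating Examples}

Consider on $\R$ the equation
\begin{equation}\label{exchange}
dx_t=x_t\int_\R\kappa(x_t,y)\,y^2\,\law(x_t)(dy)\,dt+dw_t,\qquad \kappa(x,y)=(x^3-y^3)e^{-(x-y)^2}.
\end{equation}
The kernel $\kappa$ is antisymmetric, so particles only exchange energy and $\mu(L_\mu v)=1$ for $v=1+x^2$. For this $v$, both the pointwise inequality and \eqref{oldgrowth} fail. Nevertheless \eqref{exchange} has a global solution for every initial law with finite variance; see Example \ref{exex}.

Now let $d\ge2$ and consider
\begin{equation}\label{pair}
dx_t=-x_t\,dt+\int_{\R^d}B(x_t,y)\,\law(x_t)(dy)\,dt+\sqrt2\,dw_t.
\end{equation}
Proposition \ref{gauss} provides a smooth $B$ such that $\mu(L_\mu|x|^2)\le2d+1-2\mu(|x|^2)$ and the standard Gaussian law is a stationary solution of \eqref{fpk}. Yet \eqref{pair} has no solution with this initial law on any time interval.

\section{Existence Results}

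Fix bounded open sets $D_k$ with $\bar D_k\subset D_{k+1}$ and $\bigcup_kD_k=D$, and a point $o\in D_1$. Write $D_k^c=D\setminus D_k$. Let $\cP_c$ be the set of measures in $\cP(D)$ with compact support in $D$. Let $\hat D$ be the one-point compactification of $D$; compactly supported functions are extended to it by zero. A Borel function $V:D\to[0,\infty)$ is \emph{coercive} if $V_k:=\inf_{D_k^c}V\to\infty$.

We call $u:I\times D\times\cP_c\to[0,\infty)$ \emph{admissible} if It\^o's formula with Lions derivatives applies to it; see Definition \ref{adm}. Every nonnegative $u\in C^{1,2}(I\times D)$ is admissible. The generator is
\begin{equation}\label{gen}
\begin{split}
L^\mu u(t,x,\mu)={}&\big(\partial_tu+b\,\partial_xu+\tr(a\,\partial_x^2u)\big)(t,x,\mu)\\
&+\int_D\Big(b(t,y,\mu)\,\partial_\mu u(t,x,\mu)(y)+\tr\big(a(t,y,\mu)\,\partial_y\partial_\mu u(t,x,\mu)(y)\big)\Big)\mu(dy).
\end{split}
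\end{equation}

\subsection{Assumptions and Main Result}

Let $v$ be admissible and put $F(t,\mu)=\int v(t,x,\mu)\,\mu(dx)$. For $T\in I$ and $R>0$ let
\[
\cS(T,R)=\{(t,\mu)\in[0,T]\times\cP_c:\ F(t,\mu)\le R\}.
\]

\begin{assumption}[Integrated Lyapunov Condition]\label{A1}
There are a coercive $V$ and a Borel function $\omega:I\times\R\to\R$ such that, for $t\in I$ and $\mu\in\cP_c$,
\[
\mu(V)\le F(t,\mu),\qquad\int_DL^\mu v(t,x,\mu)\,\mu(dx)\le\omega(t,F(t,\mu)).
\]
For each $R$, the supremum norm and the Lipschitz constant of $\omega(t,\cdot)$ on $[-R,R]$ are bounded by a locally integrable function $l_R(t)$.
\end{assumption}

Resetting the mass outside $D_k$ is described by
\[
\mu^{[k]}=\mathbf 1_{D_k}\mu+\mu(D_k^c)\,\delta_o,\qquad J_k(\mu)=\int_{D_k^c}V\,d\mu.
\]

\begin{assumption}[Resetting]\label{A2}
For all $T$ and $R$ there is $c>0$ such that, for all large $k$,
\[
F(t,\mu^{[k]})\le F(t,\mu)-c\,J_k(\mu)\qquad\text{on }\cS(T,R).
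\]
\end{assumption}

\begin{assumption}[Continuity and Local Boundedness]\label{A3}
For all $T$, $R$ and $k$, the coefficients are bounded on $\{(t,x,\mu):x\in D_k,\ (t,\mu)\in\cS(T,R)\}$. If $x_n\to x$ in $D$, $\cP_c\ni\mu_n\Rightarrow\mu\in\cP(D)$ and $\sup_nF(t,\mu_n)<\infty$, then $(b,\sigma)(t,x_n,\mu_n)\to(b,\sigma)(t,x,\mu)$.
\end{assumption}

\begin{assumption}[One-Sided Growth]\label{A4}
There is an admissible $U$, bounded below by a coercive function $U_0(x)$, for which one of the following holds. The inequalities are required on every $\cS(T,R)$, with $C$ and $g\in L^1(0,T)$ depending on $T$ and $R$.
\begin{enumerate}[a)]
\item $\int(L^\mu U)^+\,d\mu\le g(t)$. If $U$ depends on the measure, we also require $U\le v$ and $U(t,x,\mu^{[k]})\le U(t,x,\mu)+CJ_k(\mu)$ for all $x$ and all large $k$.
\item $U=U(x)\le C(1+V(x))$ and $\int(L_{t,\mu}U)^-\,d\mu\le g(t)$.
\end{enumerate}
\end{assumption}

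We extend $F$ to $\cP(D)$ by relaxation:
\[
\bar F(t,\mu)=\inf\Big\{\liminf_nF(t,\mu_n):\ \cP_c\ni\mu_n\Rightarrow\mu\Big\}.
\]

\begin{remark}\label{rem}
\begin{enumerate}[i)]
\item If $v=v(t,x)$, then $\bar F(t,\mu)=\mu(v(t,\cdot))$. If $v$ is defined for all measures and is lower semicontinuous along the sequences in Assumption \ref{A3}, then $\int v(t,x,\mu)\,\mu(dx)\le\bar F(t,\mu)$ by Skorokhod's representation and Fatou's lemma. The condition $\bar F(0,\mu_0)<\infty$ follows from \cite[Assumption 2.3]{HSS}.
\item Let $D=\R^d$. The first bound in \eqref{newgrowth} gives Assumption \ref{A4}a with $U=\log\jb x$. If $\jb x\le C(1+V)$, the second gives Assumption \ref{A4}b with the convex function $U=\jb x$.
\end{enumerate}
\end{remark}

\begin{theorem}\label{main}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A3} hold, and let $\mu_0\in\cP(D)$ satisfy $\bar F(0,\mu_0)<\infty$. Suppose that $M'=\omega(t,M)$, $M(0)=\bar F(0,\mu_0)$, has a solution on $I$.
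\begin{enumerate}[i)]
\item There is a continuous $\hat D$-valued process $x$ with initial law $\mu_0$ such that, for every $t\in I$, the law $\mu_t$ of $x_t$ is carried by $D$ and $\bar F(t,\mu_t)\le M(t)$. For every $f\in C_0^2(D)$ the process
\[
f(x_t)-\int_0^tL_{s,\mu_s}f(x_s)\,ds
\]
is a martingale. In particular, $(\mu_t)$ is a weakly continuous probability solution of \eqref{fpk}.
\item If Assumption \ref{A4} also holds, then $x$ can be chosen to be a weak solution of \eqref{sde}.
\end{enumerate}
\end{theorem}

For $\omega(t,y)=m_1(t)y+m_2(t)$ the function $M$ always exists, and we do not need it to be bounded.

\subsection{Proof of the Existence Results}

We work under the hypotheses of Theorem \ref{main}. Fix $k$, a horizon $S\in I$ and a law $\nu$ with $\nu(D_k)=1$. Let $t_i=ih$ be a grid on $[0,S]$, with $h$ so small that $\delta:=h^{1/3}<\operatorname{dist}(\bar D_k,\R^d\setminus D_{k+1})$. Let $x_0$ have law $\nu$ and be independent of $w$, and write $\mu_t=\law(x_t)$. Given $x_{t_i}\in D_k$, define on $[t_i,t_{i+1})$
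\[
dx_t=\bar b_t\,dt+\bar\sigma_t\,dw_t,\qquad(\bar b_t,\bar\sigma_t)=\mathbf 1_{\{t<\rho_i\}}\,(b,\sigma)(t,x_{t_i},\mu_{t_i}),
\]
where $\rho_i$ is the first time in this interval at which $|x_t-x_{t_i}|=\delta$. Put $x_{t_{i+1}}=x_{t_{i+1}-}$ if this point is in $D_k$. Otherwise \emph{reset} the particle, that is, put $x_{t_{i+1}}=o$. The process stays in $K=\bar D_{k+1}$, and $\mu_{t_i}=(\mu_{t_i-})^{[k]}$ for $i\ge1$. Let
\[
e_t=|\bar b_t-b(t,x_t,\mu_t)|+|\bar\sigma_t-\sigma(t,x_t,\mu_t)|.
\]

\begin{lemma}[Consistency]\label{cons}
Let $u$ be admissible. Between grid points,
\begin{equation}\label{ito}
du(t,x_t,\mu_t)=\big(L^\mu u(t,x_t,\mu_t)+r^u_t\big)\,dt+dN^u_t,
\end{equation}
where $N^u$ is a continuous martingale on $[0,S]$ starting at $0$. For fixed $k$, $S$ and $\nu$, we have $\E\int_0^S(e_t^2+|r^u_t|)\,dt\to0$ as $h\to0$.
\end{lemma}

\begin{proof}
Constants in this proof depend on $k$, $S$ and $u$. The function $F$ is bounded on $[0,S]\times\cP(K)$. By Assumption \ref{A3}, $b$ and $\sigma$ are therefore bounded on $[0,S]\times K\times\cP(K)$, and for each $t$ they are continuous on the compact set $K\times\cP(K)$. Let $\varpi_t$ be the sum of their moduli of continuity for the metric $|x-x'|+W_1(\mu,\mu')$. On $[t_i,t_{i+1})$ we have
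\[
e_t\le\varpi_t(2\delta)+C\mathbf 1_{\{\rho_i\le t\}},\qquad\bP(\rho_i\le t)\le Ch/\delta^2=Ch^{1/3}.
\]
Dominated convergence gives $\E\int_0^Se_t^2\,dt\to0$. By Definition \ref{adm} and the Cauchy--Schwarz inequality, \eqref{ito} holds with $|r_t^u|\le C(e_t+(\E e_t^2)^{1/2})$.
\end{proof}

Choose $\cP_c\ni\nu_n\Rightarrow\mu_0$ with $F(0,\nu_n)\to M(0)$, and $k_n\ge n$ with $\nu_n(D_{k_n})=1$. Let $S_n=\bar T$ if $I$ is bounded, and $S_n=n$ otherwise. Then choose $h_n$ so that
\begin{equation}\label{small}
\E\int_0^{S_n}\big(e_t^2+|r^v_t|+|r^U_t|\big)\,dt\le\frac1n,
\end{equation}
omitting $r^U$ in part i). Denote the resulting process by $x^n$, kept constant after $S_n$, and its laws by $\mu^n_t$. Let $\vartheta_n$ be its first reset time.

\begin{lemma}[Uniform Estimates]\label{apriori}
Let $T\in I$, $R=1+\max_{[0,T]}|M|$ and $J^n=\sum_{0<t_i\le T}J_{k_n}(\mu^n_{t_i-})$. For large $n$ we have $(t,\mu_t^n)\in\cS(T,R)$ for all $t\le T$. Moreover,
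\[
\limsup_nF(t,\mu^n_t)\le M(t)\quad(t\le T),\qquad\limsup_nJ^n<\infty,\qquad\bP(\vartheta_n\le T)\to0.
\]
\end{lemma}

\begin{proof}
Let $\phi(t)=F(t,\mu^n_t)=\E v(t,x^n_t,\mu^n_t)$. By \eqref{ito} and Assumption \ref{A1}, $\phi$ is absolutely continuous between grid points, with $\phi'\le\omega(t,\phi)+\E|r^v_t|$. Put
\[
\eta_n=\big(|\phi(0)-M(0)|+1/n\big)\exp\int_0^Tl_R(t)\,dt,
\]
so that $\eta_n\to0$. Take $n$ so large that $S_n\ge T$, $\eta_n<1$ and Assumption \ref{A2} applies with $k=k_n$.

Suppose that $\phi\le R$ on $[0,s)$ for some $s\le T$. At each grid point in $(0,s]$ we then have
\begin{equation}\label{jump}
\phi(t_i)-\phi(t_i-)\le-c\,J_{k_n}(\mu^n_{t_i-})\le0.
\end{equation}
Gronwall's lemma, applied to $(\phi-M)^+$, gives $\phi\le M+\eta_n<R$ on $[0,s]$. Since $\phi(0)<R$ and $\phi$ is right continuous, this bound holds on all of $[0,T]$.

Summing \eqref{jump} and using $\phi(T)\ge0$ gives $cJ^n\le R+\int_0^Tl_R\,dt+1$. Finally,
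\[
\bP(\vartheta_n\le T)\le\sum_{0<t_i\le T}\mu^n_{t_i-}(D_{k_n}^c)\le J^n/V_{k_n}\to0.\qedhere
\]
\end{proof}

Let $y^n_t=x^n_t$ for $t<\vartheta_n$ and $y^n_t=x^n_{\vartheta_n-}$ for $t\ge\vartheta_n$. This process is continuous and adapted.

\begin{lemma}[Tightness]\label{tight}
\begin{enumerate}[i)]
\item The sequence $(y^n)$ is tight in $C(I;\hat D)$.
\item Under Assumption \ref{A4}, for every $T\in I$,
\[
\lim_{m\to\infty}\limsup_n\bP\big(y^n_t\notin\bar D_m\text{ for some }t\le T\big)=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $f\in C^2_0(D)$. On $\{\vartheta_n>T\}$ we have, for $t\le T$,
\begin{equation}\label{test}
f(y^n_t)=f(x_0^n)+\int_0^tL_{s,\mu^n_s}f(x^n_s)\,ds+\int_0^t\partial_xf(x^n_s)\,\sigma(s,x^n_s,\mu^n_s)\,dw_s+\epsilon^n_t,
\end{equation}
where $\epsilon^n$ accounts for replacing $(\bar b,\bar\sigma)$ by $(b,\sigma)$. By Lemma \ref{apriori} and Assumption \ref{A3}, both integrands are bounded uniformly in large $n$. We also have $|\bar\sigma\bar\sigma^*-\sigma\sigma^*|\le e_t(2|\sigma|+e_t)$, and $\sigma$ is uniformly bounded on the support of $f$. Hence \eqref{small} and Doob's inequality give $\E\sup_{t\le T}|\epsilon^n_t|\to0$.

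It\^o processes with uniformly bounded coefficients and initial values are tight, so $(f(y^n))$ is tight in $C([0,T])$. Countably many such $f$ embed $\hat D$ as a compact subset of $\R^{\mathbb N}$, and the claim follows.

ii) Let $A^n=\int_0^T(L^\mu U)^+(t,x^n_t,\mu^n_t)\,dt$. We first show that $\E A^n$ is bounded for large $n$. In case a) this is immediate. In case b), take $n$ so large that $V\ge1$ on $D_{k_n}^c$. At a grid point, $\E U(x^n_t)$ then decreases by at most $2CJ_{k_n}(\mu^n_{t_i-})$. Also $\E U(x^n_T)\le C(1+R)$. Taking expectations in \eqref{ito} gives
\[
\E A^n\le C(1+R)+\int_0^Tg\,dt+1+2CJ^n,
\]
which is bounded.

In both cases, for $t\le T$ with $t<\vartheta_n$, we have $U_0(y^n_t)\le U(t,x_t^n,\mu^n_t)\le Y_t$, where
\[
Y_t=U(0,x^n_0,\nu_n)+CJ^n+\int_0^{t\wedge\vartheta_n}\big((L^\mu U)^++|r^U_s|\big)\,ds+N^U_{t\wedge\vartheta_n}.
\]
Indeed, before $\vartheta_n$ the path does not jump, and the jumps of the law increase $U$ by at most $CJ^n$ in total. Thus $Y$ is a continuous nonnegative submartingale. Doob's inequality, applied on the event $\{Y_0\le\lambda\}$, gives
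\[
\bP\Big(\sup_{t\le T}Y_t\ge\lambda^2\Big)\le\bP(Y_0>\lambda)+\frac{\lambda+\E A^n+1}{\lambda^2}.
\]
The variables $Y_0$ are bounded in probability. This follows from $\nu_n\Rightarrow\mu_0$ if $U$ does not depend on the measure, and from $U\le v$ if it does. Since $U_0$ is coercive and $\bP(\vartheta_n\le T)\to0$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{First Step.} Along a subsequence, $y^n$ converges in law in $C(I;\hat D)$ to a process $x$. Let $\mu_t=\law(x_t)$. Since $\bP(x^n_t\neq y^n_t)\to0$, we have $\mu^n_t\Rightarrow\mu_t$ on $\hat D$. The bound $\mu^n_t(D_m^c)\le R/V_m$ shows that $\mu_t(D)=1$ and that the convergence holds in $\cP(D)$. Lemma \ref{apriori} then gives $\bar F(t,\mu_t)\le M(t)$.

Let $f\in C^2_0(D)$. By Assumption \ref{A3}, $L_{s,\mu^n_s}f(z_n)\to L_{s,\mu_s}f(z)$ whenever $z_n\to z$ in $\hat D$. As $\hat D$ is compact, the convergence is uniform and the limit is continuous in $z$. These functions are also bounded uniformly in $s\le T$ and large $n$. Let $t'\le t\le T$, and let $\Psi$ be a bounded continuous functional of the path up to time $t'$. By \eqref{test},
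\[
\E\Big[\Psi(y^n)\Big(f(y^n_t)-f(y^n_{t'})-\int_{t'}^tL_{s,\mu^n_s}f(y^n_s)\,ds\Big)\Big]\to0.
\]
We may replace $\mu^n_s$ by $\mu_s$ here. The expression inside the expectation is then a fixed bounded continuous functional of $y^n$, so we can pass to the limit. This proves i).

\emph{Second Step.} The paths that stay in $\bar D_m$ up to time $T$ form a closed set. Under Assumption \ref{A4}, Lemma \ref{tight} ii) and the portmanteau theorem therefore show that $x\in C(I;D)$ almost surely. So $x$ solves the local martingale problem in $D$ for the locally bounded coefficients $(b,\sigma)(t,\cdot,\mu_t)$. By \cite[Proposition 5.4.6]{KS}, it is a weak solution of the corresponding SDE on an extension of the probability space. Since $\mu_t=\law(x_t)$, this SDE is \eqref{sde}.
\end{proof}

\subsection{Examples}

We begin with a criterion for Assumption \ref{A2}, which also deals with the pointwise case.

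\begin{lemma}\label{crit}
Let $V$ be coercive. Suppose that for all $T$ and $R$ there are $C$ and $\eps_k\to0$ such that, for $(t,\mu)\in\cS(T,R)$ and $x\in D$,
\begin{gather*}
v(t,x,\mu)\ge V(x)-C,\qquad v(t,o,\mu)\le C,\\
v(t,x,\mu^{[k]})\le v(t,x,\mu)+\eps_k\big(1+v(t,x,\mu)\big)J_k(\mu).
\end{gather*}
Then Assumption \ref{A2} holds. If moreover $v\ge V$ and $L^\mu v\le m_1v+m_2$ with locally integrable $m_1$ and $m_2$, then Assumptions \ref{A1} and \ref{A4}a hold.
\end{lemma}

\begin{proof}
Put $G=\int v(t,x,\mu)\,\mu^{[k]}(dx)$. Then
\[
G\le F(t,\mu)-(1-2C/V_k)J_k(\mu),\qquad F(t,\mu^{[k]})\le G+\eps_k(1+G)J_k(\mu).
\]
This gives Assumption \ref{A2} with $c=\frac12$. For the second statement, integrate the pointwise inequality to get Assumption \ref{A1}. The function $U=\log(1+v)$ satisfies $U\le v$, $L^\mu U\le|m_1|+|m_2|$ and $U(t,x,\mu^{[k]})\le U(t,x,\mu)+\eps_kJ_k(\mu)$.
\end{proof}

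\begin{example}[Dependence through moments]
Every continuous $v=v(t,x)\ge V$ satisfies the three bounds in Lemma \ref{crit}. In particular the global condition of \cite{HLS} gives Assumptions \ref{A1}, \ref{A2} and \ref{A4}a, with $U=V=v$.

More generally, let $v=\Psi(t,x,\mu(\psi))$, where $\psi:D\to\R^j$ is continuous and $\sup_{D_k^c}|\psi|/V\to0$. Suppose that $\Psi\ge V-C$ and $|\partial_z\Psi(t,x,z)|\le C(1+\Psi)$, locally uniformly in $(t,z)$. The three bounds hold again, because $\log(1+\Psi)$ is locally Lipschitz in $z$ and $|\mu^{[k]}(\psi)-\mu(\psi)|\le o(1)J_k(\mu)$.

This covers $v=(x-\alpha m)^4$, with $m=\int y\,\mu(dy)$ and $\alpha<1$, from \cite[Example 2.15]{HSS}. Indeed $F\ge(1-\alpha)^4m^4$ and $x^4\le8v+8\alpha^4m^4$, so a small multiple of $x^4$ serves as $V$.
\end{example}

\begin{example}[Resetting at bounded cost]\label{cost}
Let $D=\R^d$, $I=[0,\bar T]$ and $\omega=m_1y+m_2$, and suppose that \eqref{oldgrowth} holds. For weak existence, Assumption \ref{A2} can then be relaxed to
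\[
F(t,\mu^{[k]})\le F(t,\mu)+C_R\,\mu(D_k^c)\quad\text{on }\cS(\bar T,R),\text{ for large }k.
\]
Indeed, since $(\nu_n)$ is tight, there is a smooth coercive $W$ with bounded first and second derivatives and $\sup_n\nu_n(W)<\infty$. The function $v+\eps W$ satisfies Assumptions \ref{A1}--\ref{A4} with $V=\eps W$, $U=W$ and $\omega=|m_1|y+m_2+\eps\tilde\varphi(y)$. Here $\tilde\varphi$ is an increasing, locally Lipschitz majorant of a multiple of $\varphi$. For small $\eps$ the corresponding $M$ exists on $I$, so Theorem \ref{main} applies.
\end{example}

\begin{example}[Exchange of energy]\label{exex}
In \eqref{exchange} we have $|\kappa(x,y)|\le C\jb x^2$, so $|b(x,\mu)|\le C\jb x^3F(\mu)$ for $v=1+x^2$. Thus the first bound in \eqref{newgrowth} holds. The function $\kappa(x,y)y^2$ is bounded and continuous in $y$, locally uniformly in $x$, which gives Assumption \ref{A3}. Hence Theorem \ref{main} ii) applies.

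On the other hand, along $\mu=(1-2r^{-2})\delta_0+r^{-2}(\delta_r+\delta_{r+1})$ with $r\to\infty$, the functional $F$ stays bounded, while $\mu(|b|)$ is of order $r$ and $L_\mu v(r+1)$ is of order $r^4$.
\end{example}

\section{Sharpness of the Growth Conditions}

\subsection{Assumptions and Results}

Let $D=\R^d$, $I=[0,\bar T]$, $p>0$ and $q,s\in\R$.

\begin{definition}
A triple $(b,\sigma,\mu_0)$ belongs to the class $\mathcal E_d(p,q,s)$ if there is $v$ with the following properties.
\begin{enumerate}[i)]
\item Assumptions \ref{A1}--\ref{A3} hold with $\omega=m_1y+m_2$ and with $V$ a positive multiple of $\jb x^p$, and $\bar F(0,\mu_0)<\infty$.
\item For every $R$, we have $|b|\le C_R\jb x^q$ and $|\sigma|^2\le C_R\jb x^s$ on $\cS(\bar T,R)$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{sharp}
If \eqref{region} holds, then \eqref{sde} has a weak solution for every triple in $\mathcal E_d(p,q,s)$. If \eqref{region} fails, the class contains a triple for which there is no weak solution on any interval $[0,T]$ with $T>0$. The Lyapunov function of this triple does not depend on the measure.
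\end{theorem}

For $d\ge2$ the triples we construct are time homogeneous. For $d=1$, both the coefficients and $v$ depend on time.

\begin{proposition}\label{gauss}
Let $d\ge2$. There is a smooth $B:\R^d\times\R^d\to\R^d$, bounded in $y$ locally uniformly in $x$, such that \eqref{pair} satisfies
\[
\mu(L_\mu|x|^2)\le2d+1-2\mu(|x|^2),\qquad\mu\in\cP_c,
\]
and has no weak solution with standard Gaussian initial law on any interval $[0,T]$ with $T>0$. That law is a stationary solution of \eqref{fpk}.
\end{proposition}

\subsection{Proof of the Sharpness Results}

The idea is to split an explosive generator into pieces that each preserve a measure $\pi$. A piece is switched off whenever it would raise $\mu(v)$ too quickly. This enforces the integrated inequality. But a solution started from $\pi$ keeps the law $\pi$, so no piece is ever switched off.

We use the following case of \cite[Theorem 1.1]{BRS}. Let $\cA_t=\tr(\alpha_t\partial_x^2)+\beta_t\partial_x$ have locally bounded Borel coefficients, with $\alpha_t\ge0$. Let $\pi\in\cP(\R^d)$ satisfy $\pi(\cA_tf)=0$ for all $t$ and all $f\in C_0^\infty$, and suppose that
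\[
\int_0^T\pi\big(\jb x^{-2}(|\alpha_t|+|x\cdot\beta_t|)\big)\,dt<\infty.
\]
Then the martingale problem for $\cA_t$ has a solution in $C([0,T];\R^d)$ with all marginals equal to $\pi$.

A \emph{block} for $\pi$ is an operator with smooth, time independent coefficients that satisfies these conditions. Let $\cA_n$ be blocks with coefficients $\alpha_n$ and $\beta_n$, such that on each ball all but finitely many of them vanish.

\begin{lemma}\label{stat}
Let $\theta_n$ be bounded Borel functions on $[0,T]$, with $\theta_n\ge0$ unless $\alpha_n\equiv0$. Suppose that a continuous $\R^d$-valued process $x$ with initial law $\pi$ solves the martingale problem for $\cA_t=\sum_n\theta_n(t)\cA_n$. Then $\law(x_t)=\pi$ for all $t$. Moreover,
\begin{equation}\label{balance}
\pi(u(T,\cdot))-\pi(u(0,\cdot))=\int_0^T\pi\big((\partial_t+\cA_t)u\big)\,dt
\end{equation}
for every bounded $u\in C^{1,2}$ with $(\partial_t+\cA_t)u\in L^1(dt\otimes\pi)$.
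\end{lemma}

\begin{proof}
Fix $R$. On the ball of radius $R+1$, $\cA_t$ coincides with a finite partial sum. By the result just quoted, the martingale problem for this partial sum has a solution $x'$ with marginals $\pi$. The drift is locally Lipschitz in $x$, uniformly in $t$. So is the square root of the diffusion matrix, by \cite[Theorem 5.2.3]{SV}. Hence $x$ and $x'$, stopped at their exit time $\tau_R$ from the ball of radius $R$, have the same law. It follows that
\[
\bP(x_t\in E,\ \tau_R>t)\le\pi(E)
\]
for every Borel set $E$. Letting $R\to\infty$ gives $\law(x_t)\le\pi$, and so $\law(x_t)=\pi$. The local martingale $u(t,x_t)-\int_0^t(\partial_s+\cA_s)u(s,x_s)\,ds$ is dominated by an integrable variable, which gives \eqref{balance}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Existence.} If $q\le p+1$ and $s\le p+2$, the first bound in \eqref{newgrowth} holds. If $p\ge1$ and $q\le p$, the second holds. If $d=1$, then $U=\log\jb x$ is concave on each half-line of $\{|x|\ge1\}$. Hence $(L_{t,\mu}U)^+\le C_R\jb x^p$ as soon as $q\le p+1$. In each case Theorem \ref{main} applies.

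\emph{The common construction.} Let $v=\jb x^p$, $r=|x|$ and $\hat x=x/r$. For small $\eps>0$ put
\[
\varrho(r)=(p+\eps)\,r^{-p-1-\eps},\qquad r>1.
\]
For $d\ge2$ let $\pi$ be rotation invariant, with $|x|$ having density $\varrho$. For $d=1$ let $\pi$ have density $\varrho$ on $(1,\infty)$. Then $\pi(v)<\infty$.

Fix a smooth nondecreasing $\zeta$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[\frac32,\infty)$. Put
\[
\zeta_n(r)=\zeta(2^{-n}r),\qquad\chi_n=\zeta_n-\zeta_{n+1},\qquad\Theta=1-\zeta(1+\cdot).
\]
Thus $0\le\Theta\le1$, $\Theta(0)=1$, and $\Theta=0$ on $[1,\infty)$.

Our blocks $\cA_n$, $n\ge1$, will satisfy
\begin{equation}\label{blocks}
\cA_nv=o(v)\text{ at infinity},\qquad\pi(\cA_nv)=0.
\end{equation}
This is automatic for blocks with compactly supported coefficients. Put $z_n(\mu)=\mu(\cA_nv)$ if $\mu(v)<\infty$, and $z_n(\mu)=0$ otherwise. Define $b$ and $a$ by
\begin{equation}\label{gate}
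L_\mu=\sum_n\Theta\big(2^nz_n(\mu)\big)\cA_n,
\end{equation}
and let $\sigma=(2a)^{1/2}$. For $\mu\in\cP_c$,
\[
\mu(L_\mu v)=\sum_n\Theta(2^nz_n)z_n\le\sum_n2^{-n}\le1.
\]
So Assumption \ref{A1} holds. Assumption \ref{A2} follows from Lemma \ref{crit}. Assumption \ref{A3} holds because, by \eqref{blocks}, each $z_n$ is weakly continuous on the sets $\{\mu(v)\le R\}$.

Suppose that there is a weak solution on $[0,T]$ with initial law $\pi$. By Lemma \ref{stat} all its marginals equal $\pi$. Since $z_n(\pi)=0$, its generator is $\cA=\sum_n\cA_n$. By \eqref{balance}, we reach a contradiction once we find a bounded smooth $u$ such that $\cA u$ is compactly supported and $\pi(\cA u)\ne0$.

The four cases below exhaust the complement of \eqref{region}. We write $\nabla_S$ and $\Delta_S$ for the gradient and the Laplacian on the unit sphere.

\emph{Case 1: $d\ge2$ and $q>p+1$.} Take $\alpha_n=0$ and
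\begin{equation}\label{loops}
\beta_n=\frac1\varrho\Big(\chi_n\,\hat x_1\hat x+\frac{r\chi_n'}{d-1}(e_1-\hat x_1\hat x)\Big),
\end{equation}
so that
\[
\varrho\,\cA_nf=\chi_n\hat x_1\partial_rf+\frac{\chi_n'}{d-1}\nabla_S\hat x_1\cdot\nabla_Sf.
\]
Integrating by parts and using $\Delta_S\hat x_1=-(d-1)\hat x_1$ gives $\pi(\cA_nf)=0$. We have $\sigma=0$ and $|b|\le C\jb x^{p+1+\eps}$, which is within the class for small $\eps$. For $r\ge3$ we have $\cA=\varrho^{-1}\hat x_1\partial_r$. Hence $u=\zeta_2(r)\hat x_1$ satisfies $\cA u=\varrho^{-1}\zeta_2'\hat x_1^2$ and $\pi(\cA u)=1/d$.

\emph{Case 2: $d\ge2$, $q>p$ and $s>p+2$.} For an integer $N\ge2$ put
\[
g_n=2^{n(1+\eps)}(\zeta_n-\zeta_{Nn}),\qquad g_{n,+}=2^{n(1+\eps)}\zeta_n',\qquad g_{n,-}=2^{n(1+\eps)}\zeta_{Nn}'.
\]
These functions are nonnegative, and $g_n'=g_{n,+}-g_{n,-}$. Take
\[
\alpha_n=\frac1\varrho\Big(g_n\,\hat x\hat x^*+\frac{r\,g_{n,+}}{d-1}(\mathrm{Id}-\hat x\hat x^*)\Big),\qquad\beta_n=-\frac{g_{n,-}}\varrho\,\hat x.
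\]
The tangential trace of $\partial_x^2f$ equals $\frac{d-1}r\partial_rf+r^{-2}\Delta_Sf$. Therefore
\[
\varrho\,\cA_nf=\partial_r(g_n\partial_rf)+\frac{g_{n,+}}{(d-1)r}\Delta_Sf,
\]
and $\cA_n$ is a block. With $g=\sum_ng_n$ we have
\[
g+r\sum_ng_{n,+}\le Cr^{1+\eps},\qquad\sum_ng_{n,-}\le Cr^{(1+\eps)/N-1}.
\]
Hence $|\sigma|^2\le C\jb x^{p+2+2\eps}$ and $|b|\le C\jb x^{p+\eps+(1+\eps)/N}$. This is within the class for small $\eps$ and large $N$.

For $r\ge6$, choosing $n$ with $\frac32\,2^n\le r<3\cdot2^n$ shows that $g(r)\ge g_n(r)\ge(r/3)^{1+\eps}$. So $u=\int_0^r\zeta_3/g$ is bounded. It satisfies $\cA u=\zeta_3'/\varrho$ and $\pi(\cA u)=1$.

\emph{Case 3: $d\ge2$, $p<1$ and $s>p+2$.} Repeat Case 2 with $\eps<1-p$ and with $\zeta_{Nn}$ replaced by $0$. Now $b=0$. The blocks are no longer compactly supported, so we check their properties. For large $r$ we have $|\alpha_n|=C_n/\varrho$, and hence $\pi(\jb x^{-2}|\alpha_n|)<\infty$. Next, $\cA_nv=O(r^{2p-1+\eps})=o(v)$. Finally, $\pi(\cA_nv)=\lim_{r\to\infty}g_n\partial_rv=0$ because $p<1$. The same $u$ gives the contradiction.

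\emph{Case 4: $d=1$ and $q>p+1$.} We first build an example with a large diffusion coefficient, in a real variable $r$. We then make that coefficient small by a change of variable.

Use the blocks $\cA_nf=\varrho^{-1}(r^{1+\eps}\chi_nf')'$ for $n\ge2$. Choose smooth nonnegative $1$-periodic functions $c$ and $\gamma$ with
\[
\int_0^1c=1,\qquad c\gamma=0,\qquad\gamma(\tau)+\gamma(\tau+\tfrac12)\ge1.
\]
For instance, $c$ may be supported in $[0,\frac14]$ and $\gamma$ may equal $1$ on $[\frac38,\frac78]$, modulo $1$. Put
\[
\lambda_n=4^{\lfloor n/2\rfloor(p+3\eps)},\qquad c_n(t)=c(\lambda_nt+n/2),\qquad\gamma_n(t)=\gamma(\lambda_nt+n/2).
\]
Multiply the $n$-th term of \eqref{gate} by $c_n(t)$. Then $\mu(L_{t,\mu}v)\le\max c$. As before, a solution with initial law $\pi$ has marginals $\pi$, and its generator is $\cA_t=\sum_nc_n(t)\cA_n$.

We use a perturbed test function, as in \cite{Kus}. Let $u(r)=\int_0^r\zeta_3(y)y^{-1-\eps}\,dy$, so that $\sum_n\cA_nu=\zeta_3'/\varrho$. Let $\Gamma_n(t)=\int_0^t(1-c_n)$ and $\tilde u=u+\sum_n\Gamma_n\cA_nu$. Then
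\[
(\partial_t+\cA_t)\tilde u=\frac{\zeta_3'}\varrho+\sum_n\Gamma_n\,\cA_t\cA_nu.
\]
The functions $\cA_nu$ and $\cA_t\cA_nu$ are supported in $[2^n,3\cdot2^n]$, which has $\pi$-measure $O(2^{-n(p+\eps)})$. By scaling,
\[
|\Gamma_n|\le C2^{-n(p+3\eps)},\qquad|\cA_nu|\le C2^{n(p+\eps)},\qquad|\cA_t\cA_nu|\le C2^{n(2p+3\eps)}.
\]
So $\tilde u$ is bounded, and the $n$-th term of the last series has $L^1(\pi)$-norm $O(2^{-n\eps})$. Both $\cA_nu$ and $\cA_t\cA_nu$ have zero $\pi$-integral. Hence \eqref{balance} for $\tilde u$ reads $0=T$, and there is no solution.

Now let $\varsigma$ be smooth and positive, equal to $1$ on $(-\infty,1]$ and to $y^{-N}$ on $[2,\infty)$. Let $\eta\ge0$ be smooth and nonzero, with support in $(\frac32,2)$. Put
\[
\Phi_t(r)=\int_0^r\Big(\varsigma(y)+\sum_{n\ge2}\gamma_n(t)\,\eta(2^{-n}y)\Big)dy.
\]
Since $\gamma_{2j}+\gamma_{2j+1}\ge1$, the map $\Phi_t$ is a diffeomorphism of $\R$, and $\jb{\Phi_t(r)}$ is comparable to $\jb r$ uniformly in $t$. Moreover,
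\[
|\partial_t\Phi_t(r)|\le C\sum_{2^n\le r}\lambda_n2^n\le C\jb r^{p+1+3\eps}.
\]
On $(\frac32\,2^n,2^{n+1})$ only the $n$-th block is nonzero, and $c_n\gamma_n=0$. So wherever the coefficients of $L_{t,\mu}$ do not vanish, $\Phi_t'=r^{-N}$ and $\Phi_t''=-Nr^{-N-1}$. The drift of $L_{t,\mu}$ is $O(r^{p+1+2\eps})$ and its diffusion coefficient is $O(r^{p+2+2\eps})$.

By It\^o's formula, the change of variable $x=\Phi_t(r)$ gives an equivalent McKean--Vlasov equation with
\[
|b|\le C\jb x^{p+1+3\eps},\qquad|\sigma|^2\le C\jb x^{p+2+2\eps-2N}.
\]
It satisfies Assumptions \ref{A1}--\ref{A3} with the Lyapunov function $\jb{\Phi_t^{-1}(x)}^p$, which is comparable to $\jb x^p$. For small $\eps$ and large $N$ it belongs to $\mathcal E_1(p,q,s)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gauss}]
Let $\pi$ be the standard Gaussian law and let $\varrho$ be the density of $|x|$ under $\pi$. Define $\beta_n$ by \eqref{loops}, and add the block $\cA_0=\Delta-x\,\partial_x$. Put
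\[
B(x,y)=\sum_{n\ge1}\big(1-2^{n+1}y\cdot\beta_n(y)\big)\beta_n(x),\qquad z_n(\mu)=\int2y\cdot\beta_n(y)\,\mu(dy).
\]
Then $L_\mu=\cA_0+\sum_{n\ge1}(1-2^nz_n(\mu))\cA_n$. The Lyapunov inequality follows from $z-2^nz^2\le2^{-n-2}$. Since $z_n(\pi)=0$, the law $\pi$ is a stationary solution of \eqref{fpk}.

By Lemma \ref{stat}, a weak solution started from $\pi$ would have marginals $\pi$ and generator $\sum_{n\ge0}\cA_n$. For $u=\zeta_2(r)\hat x_1$, the function $\cA_0u$ is bounded and has zero $\pi$-integral. So \eqref{balance} reads $0=T/d$, a contradiction.
\end{proof}

\begin{remark}[An integral test]
Let $d\ge2$ and $\sigma=0$. Let $v=\bar v(|x|)$ be smooth, positive and coercive, and suppose that $|b|\le C_R\bar\beta(|x|)$ on $\cS(\bar T,R)$ for a smooth positive $\bar\beta$. Then Assumptions \ref{A1} and \ref{A3}, with linear $\omega$, guarantee existence exactly when $\int^\infty\bar v/\bar\beta\,dr=\infty$. If the integral diverges, take $U=\int_0^{|x|}\zeta\bar v/\bar\beta\,dr$ in Assumption \ref{A4}a. If it converges, run Case 1 with $\varrho$ proportional to $1/\bar\beta$.
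\end{remark}

\begin{remark}[Proper subdomains]
If $D\ne\R^d$, then \eqref{oldgrowth} cannot replace Assumption \ref{A4}, even for $v=v(x)$. Take Case 1 with $p=\eps=1$, and apply the diffeomorphism $y=x/|x|^3$ of $D=\R^d\setminus\{0\}$. The new drift is bounded and vanishes for $|y|\ge\frac14$. The function $\jb{x(y)}+\zeta(|y|)|y|^2$ is coercive on $D$ and satisfies the integrated inequality. There is still no solution with paths in $D$. So case (ii) of \cite[Theorem 2.10]{HSS} fails in this setting too.
\end{remark}

\section{The Resetting Condition Cannot Be Omitted}

The next example uses the fact that a compactly supported measure has an edge. Diffusion near that edge can lower a bounded functional as quickly as we like. A Lyapunov inequality on $\cP_c$ can then hide an arbitrary instability.

\begin{theorem}\label{false}
There are time independent coefficients on $D=\R^2$ and an admissible function $v$ on $\R^2\times\cP_2(\R^2)$ with the following properties.
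\begin{enumerate}[i)]
\item $v\ge V$ for a coercive $V$, and $L^\mu v\le v$ for all $x\in\R^2$ and $\mu\in\cP_c$.
\item The coefficients are continuous along $x_n\to x$, $\mu_n\Rightarrow\mu$ with $F(\mu_n)$ bounded. They satisfy \eqref{oldgrowth}, and $|b|+|\sigma|\le C_kF$ on $D_k$.
\item Equation \eqref{sde} with $x_0=(1,0)$ has no weak solution on $[0,1]$.
\end{enumerate}
\end{theorem}

Thus the hypotheses of both cases of \cite[Theorem 2.10]{HSS} hold, and so do Assumptions \ref{A1}, \ref{A3} and \ref{A4}a.

\begin{proof}
Write $x=(\xi,y)$. Put
\[
m=\mu(\xi),\qquad Z_\mu(r)=e^r\mu\big((|y|-r)^+\big)\quad(r\ge0).
\]
We set $m=0$ if $\xi$ is not $\mu$-integrable. If $y$ is not $\mu$-integrable, then $Z_\mu=\infty$.

\emph{First Step: a bounded functional.} For $\mu\in\cP_2(\R^2)$ let
\[
H(\mu)=\int_0^\infty e^{-r-Z_\mu(r)}\,dr\in[0,1],\qquad h_\mu(y)=-\int_0^\infty e^{-Z_\mu(r)}(|y|-r)^+\,dr.
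\]
Then $h_\mu'(0)=0$ and $h_\mu''(y)=-e^{-Z_\mu(|y|)}$. So $h'_\mu$ and $h''_\mu$ are jointly continuous in $(\mu,y)$, with $|h_\mu'(y)|\le|y|$ and $|h_\mu''|\le1$.

Let $Y$ and $\tilde Y$ be the second coordinates of random vectors with laws $\mu$ and $\tilde\mu$, and put $\mu_\tau=(1-\tau)\mu+\tau\tilde\mu$. By Fubini's theorem and Taylor's formula,
\begin{align*}
H(\tilde\mu)-H(\mu)&=\int_0^1\E\big[h_{\mu_\tau}(\tilde Y)-h_{\mu_\tau}(Y)\big]\,d\tau\\
&=\int_0^1\E\big[h'_{\mu_\tau}(Y)(\tilde Y-Y)\big]\,d\tau+O\big(\E|\tilde Y-Y|^2\big).
\end{align*}
Dominated convergence now shows that $H$ is continuously L-differentiable on $\cP_2(\R^2)$, with $\partial_\mu H=(0,h'_\mu(y))$.

\emph{Second Step: a diffusion coefficient at the edge.} Let
\[
E(y,\mu)=4e^{|y|}\big(1-Z_\mu(|y|)\big)^+.
\]
We claim that $\mu(E(\cdot,\mu))\ge1$ for $\mu\in\cP_c$. If $Z_\mu<\frac12$ everywhere, then $E\ge2$. Otherwise there is a largest $r_0$ with $Z_\mu(r_0)=\frac12$, because $Z_\mu$ is continuous and vanishes for large $r$. For $r>r_0$ we have $\mu((|y|-r)^+)<\frac12e^{-r}$, with equality at $r_0$. Comparing right derivatives at $r_0$ gives $\mu(|y|>r_0)\ge\frac12e^{-r_0}$. Since $E\ge2e^{r_0}$ on $\{|y|>r_0\}$, the claim follows.

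Let $(\psi_j)_{j\ge1}$ be a locally finite continuous partition of unity on $\R$ with compact supports. Put
\[
S_j=1+\sum_{i\le j}\mu\big(\psi_iE(\cdot,\mu)\big),\qquad A(y,\mu)=E(y,\mu)\sum_{j\ge1}\frac{\psi_j(y)}{S_{j-1}S_j}.
\]
Then $A\le4e^{|y|}$, and $A=0$ unless $Z_\mu(|y|)<1$. The sum $\mu(A)=\sum_j(S_{j-1}^{-1}-S_j^{-1})$ telescopes, so
\[
\mu(A)\le1\quad\text{for all }\mu,\qquad\mu(A)\ge\tfrac12\quad\text{for }\mu\in\cP_c.
\]

\emph{Third Step: the equation.} Consider
\[
d\xi_t=m^2\,dt,\qquad dy_t=m^2\sqrt{2A(y_t,\mu_t)}\,dw_t,
\]
where $\mu_t=\law(\xi_t,y_t)$ and $m=m(\mu_t)$. Let $\phi\ge0$ be smooth, with $\phi(y)=|y|$ for $|y|\ge1$. For a constant $\Lambda>0$ put
\[
V(x)=\xi^2+\phi(y),\qquad v(x,\mu)=V(x)+\mu(y^2)+\Lambda H(\mu).
\]
By the first step and Appendix \ref{app}, $v$ is admissible. For $\mu\in\cP_c$,
\begin{align*}
L^\mu v&=2\xi m^2+m^4A(y,\mu)\,\phi''(y)+m^4\mu\big(A\,(2-\Lambda e^{-Z_\mu(|\cdot|)})\big)\\
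&\le\xi^2+m^4\Big(1+4e\|\phi''\|_\infty+2-\frac\Lambda{2e}\Big).
\end{align*}
For large $\Lambda$ the last bracket is negative, which proves i).

We have $F(\mu)\ge\mu(|x|^2)\ge m^2$, and we set $F=\infty$ outside $\cP_2(\R^2)$. Along a weakly convergent sequence with $F$ bounded, $m$ converges and $Z_\mu$ converges locally uniformly. Hence $E$, each $S_j$ and $A$ converge. Also
\[
|b|\le F,\qquad|\sigma|\le(8e^{|y|})^{1/2}F,\qquad\mu(|b|+|\sigma|^2)\le F+2F^2.
\]
This proves ii).

Finally, for any solution with $\xi_0=1$, the process $\xi_t$ is deterministic and solves $\xi'=\xi^2$. It blows up at time $1$, which proves iii).
\end{proof}

\appendix
\section{Admissible Functions and the It\^o Formula}\label{app}

The class $\mathcal C^{1,2,(1,1)}$ of \cite{HSS} enters our proofs only through It\^o's formula, so we take that formula as the definition.

\begin{definition}\label{adm}
A function $u:I\times D\times\cP_c\to[0,\infty)$, given with Borel derivatives $\partial_tu$, $\partial_xu$, $\partial_x^2u$, $\partial_\mu u$ and $\partial_y\partial_\mu u$, is admissible if the following holds for every $T\in I$ and every compact $K\subset D$.
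\begin{enumerate}[i)]
\item On $[0,T]\times K\times\cP(K)$, the functions $u$, $\partial_tu$, $\partial_xu$ and $\partial_x^2u$ are continuous, and $\int(|\partial_\mu u|^2+|\partial_y\partial_\mu u|^2)\,\mu(dy)$ is bounded.
\item Let $dx_t=\bar b_t\,dt+\bar\sigma_t\,dw_t$ be a $K$-valued It\^o process with bounded coefficients on a subinterval of $[0,T]$. Put $\mu_t=\law(x_t)$ and $\bar a_t=\frac12\bar\sigma_t\bar\sigma_t^*$. Then
\begin{align*}
du(t,x_t,\mu_t)={}&\big(\partial_tu+\bar b_t\partial_xu+\tr(\bar a_t\partial_x^2u)\big)\,dt+\partial_xu\,\bar\sigma_t\,dw_t\\
&+\tilde\E\big[\tilde b_t\,\partial_\mu u(\tilde x_t)+\tr\big(\tilde a_t\,\partial_y\partial_\mu u(\tilde x_t)\big)\big]\,dt.
\end{align*}
Here the derivatives are taken at $(t,x_t,\mu_t)$, and $\tilde\E$ integrates an independent copy $(\tilde x,\tilde b,\tilde a)$ of $(x,\bar b,\bar a)$.
\end{enumerate}
\end{definition}

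For $D=\R^d$, \cite[Proposition 5.102]{CD} gives the following sufficient condition. The function $u$ is defined on $I\times\R^d\times\cP_2(\R^d)$ and is continuously L-differentiable in $\mu$. Together with the five derivatives above, it is jointly continuous and locally bounded. The integral in i) is bounded on compact sets. For domains, see \cite[Proposition A.8]{HSS}. If $u$ is admissible, then so is $\log(1+u)$, by the classical It\^o formula.

\end{document}
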